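\documentclass{elsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{frontmatter}

\title{Ciphertext-only cryptanalysis of dynamic look-up table based chaotic cryptosystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wong's chaotic cryptosystems with a dynamic look-up table are known
to give away their keystream to an attacker who knows plaintexts or
can choose texts. We prove that intercepted ciphertexts are enough.
Our first attack works for every key and every arithmetic precision.
If the plaintext statistics are known and free of ties, it decrypts
in polynomial time all but $O(L\log L)$ of the messages sent under
one key, where $L$ is the number of iterations they span. Our second
attack needs far more data, but no redundancy. For exactly computed
dense orbits it narrows the keystream down to four candidates, even
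if the plaintexts are uniformly random and the table is secret. We
also construct hash collisions for every number of swaps and runs.
\end{abstract}

\begin{keyword}
Chaotic cryptosystems, Ergodicity, Ciphertext-only attack, Hash algorithm
\end{keyword}

\end{frontmatter}

\section{Introduction}

Baptista's cipher \cite{baptista} encodes a symbol as the number of
iterations that a chaotic orbit takes to reach the interval assigned
to it. Wong made this assignment change after every symbol
\cite{wong02}, and then used the final assignment as a hash
\cite{wong03}. \'Alvarez, Montoya, Romera and Pastor \cite{ampr04}
recovered the keystream of these schemes from chosen ciphertexts or
chosen plaintexts, and part of it from known plaintexts. They also
found a hash collision in the case of one swap and one run.

Other attacks on this family use known plaintexts \cite{jk} or chosen
ciphertexts \cite{skrobek}, or estimate the key from a symbolic
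sequence that has already been obtained
\cite{ampr03,wu,arroyo,everett}. The entropy attack of \cite{ampr03}
exploits the unequal frequencies with which the intervals of
Baptista's fixed table are visited. A survey is given in \cite{li}.
We know of no earlier attack that recovers the keystream of
\cite{wong02,wong03} from ciphertexts alone. This Letter gives two,
with proofs, and extends the attack on the hash to all parameters.

We follow the description of the schemes in \cite{ampr04}. The key
$(y_0,b)$ defines the orbit
\begin{equation}
y_{t+1}=f(y_t),\qquad f(y)=by(1-y).
\end{equation}
The interval $I=[0.2,0.8)$ is cut into $N$ half-open bins of width
$w=0.6/N$, numbered $0,\dots,N-1$. For $t\geq1$, the keystream symbol
$k_t$ is the number of the bin containing $y_t$, or $x$ if
$y_t\notin I$. We call $t$ a \emph{position}, and say that it is
\emph{active} if $k_t\neq x$. The look-up table is a bijection $T$
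from bins to plaintext symbols, with a public initial value.

Encryption starts at position $0$. To encrypt the symbol $m$ of index
$i=0,1,\dots$ from position $s$, the sender requests the bin
$v=T^{-1}(m)$ and draws an independent random skip
$\rho\in\{1,\dots,r_{\max}\}$. The sender moves to the first
$t\geq s+\rho$ with $k_t=v$ and transmits $t-s$. Then the table
entries
\begin{equation}\label{eq:swap}
i+\ell(v+1)\quad\text{and}\quad i+\ell(v+1)+v \pmod N
\end{equation}
are exchanged, for $\ell=0,\dots,p-1$ in turn. In \cite{wong02},
$p=1$. In \cite{wong03}, $p\geq1$, the message is processed $r$
times, and the last table is the hash.

\section{Type of attack}

Our attacker is passive and sees $Q$ ciphertexts produced with one
key. No plaintext is known, and no access to the encryption or
decryption machinery is needed. This is the weakest of the four
classical attack models \cite{stinson}, and the one that
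\cite{ampr04} leaves open.

The plaintexts are independent random messages. The attacker fixes a
horizon $L$, uses only the first run, and keeps the blocks that end
at positions $t\leq L$. A message is \emph{decrypted} when all these
blocks are. In Sec.~\ref{sec:stat} the messages may have any given
common length, so that they are decrypted entirely if $L$ is large
enough. In Sec.~\ref{sec:any} they are assumed long enough to pass
the horizon. Probabilities refer to the plaintexts and the skips,
with the key fixed. Throughout, $0<\varepsilon<1$.

\section{Keystream attacks without plaintexts}

\subsection{How to read the iteration counts}

The partial sums of a ciphertext are the positions that the message
visits. The attacker therefore sees each message as a chain of
\emph{jumps} $s\to t$. For an active $t$, let $\pi(t)$ be the last
earlier position in the same bin, or $0$ if there is none. A message
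at $s$ jumps to $t$ exactly when
\begin{equation}\label{eq:jump}
v=k_t\quad\text{and}\quad \pi(t)<s+\rho\leq t.
\end{equation}
The first attack exploits the left-hand condition, and the second
attack the right-hand one.

\subsection{How to obtain the keystream from a redundant source}
\label{sec:stat}

Here the attacker knows $p$, the law of $\rho$, and the probability
$q(m)$ of each next symbol. This probability may depend on the
earlier symbols of the message. If $p$ is unknown, the attack is
repeated for each possible value.

The idea goes back to Kerckhoffs' superimposition of messages that
share a key \cite{kerckhoffs}. The difficulty is that messages
meeting at one position carry different tables. However, as observed
in \cite{ampr04}, a table depends only on the bins requested so far.
The tables can thus be rebuilt while the keystream is being recovered,
from left to right.

For an example, take $N=4$, $p=r_{\max}=1$ and the keystream of
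\cite{ampr04}, which in our notation begins
\[
\mathbf{k}=2\,x\,x\,1\,x\,x\,2\,x\,x\,0\,3\,3\,3\,x\,1\dots
\]
Let the initial table be $\mathtt{ABCD}$, and let these symbols have
probabilities $8/15$, $4/15$, $2/15$ and $1/15$. The first row of
Table~\ref{tab:ex} reveals $k_1$, $k_4$, $k_{10}$ and $k_{11}$. Now
the table of every message whose first block is $1$ is known to be
$\mathtt{CBAD}$. These messages go on to position $7$ with the
probability of $\mathtt{A}$, which they hold in entry $2$. Hence
$k_7=2$. The last row gives $k_{15}=1$ in the same way.

\begin{table}[ht]
\centering
\caption{Probability of the next position, multiplied by 15.}
\label{tab:ex}
\begin{tabular}{ccrrrrrr}
\hline
Blocks sent & Table & 1 & 4 & 7 & 10 & 11 & 15\\
\hline
none & $\mathtt{ABCD}$ & 2 & 4 & 0 & 8 & 1 & 0\\
1    & $\mathtt{CBAD}$ & 0 & 4 & 8 & 2 & 1 & 0\\
4    & $\mathtt{BACD}$ & 0 & 0 & 2 & 4 & 1 & 8\\
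\hline
\end{tabular}
\end{table}

\subsubsection{The attack}

In general we use a likelihood ratio test in the manner of Wald
\cite{wald}. Put
\[
\varphi(s,u,t)=\Pr(u<s+\rho\leq t),\qquad \Gamma=NL^2/\varepsilon .
\]
The positions $t=1,\dots,L$ are examined in order, and each one is
either \emph{labelled} with a bin or left blank. A \emph{trial} is a
message together with a position $s$ from which it sends another
block, provided that all the positive positions it has visited so
far, including $s$, are labelled. For a trial, the labels give the
earlier plaintext and the current table $T$. At position $t$ we
proceed as follows.

\begin{enumerate}
\item Take all trials with $s<t$. Put $X=1$ for those that jump to
$t$, and $X=0$ for the others. Let $S_t$ be the number with $X=1$.
\item For each bin $j$ and each $0\leq u<t$, compute
\[
\Lambda_t(j,u)=\prod_{\text{trials}}a^X(1-a)^{1-X},\qquad
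a=q(T(j))\,\varphi(s,u,t),
\]
and put $\Lambda_t(j)=\max_u\Lambda_t(j,u)$.
\item If $S_t\geq1$ and some $j$ satisfies
$\Lambda_t(j)>\Gamma^2\Lambda_t(j')$ for all $j'\neq j$, label $t$
with $j$. Otherwise leave $t$ blank and \emph{abandon} the $S_t$
messages that have just reached it.
\end{enumerate}

There are at most $QL$ trials, so the work is polynomial in $N$, $L$
and $Q$.

\subsubsection{Success of the attack}

We say that the source is \emph{$\kappa$-separated} if
\begin{equation}\label{eq:sep}
a+a'\geq2\kappa\sqrt{aa'}
\end{equation}
whenever $a=q(m)\varphi$ and $a'=q(m')\varphi'$. Here $m\neq m'$ are
symbols following the same history, and $\varphi,\varphi'$ are any
values of the function $\varphi(s,u,t)$.

Every source is $1$-separated. A memoryless source with $r_{\max}=1$
is $\kappa$-separated for some $\kappa>1$ as soon as its nonzero
probabilities are distinct. With a uniform skip, it suffices that no
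two of them be in a ratio $\ell/\ell'$ with integers
$1\leq\ell,\ell'\leq r_{\max}$. Symbols of probability zero are
allowed.

\begin{thm}\label{thm:stat}
Let the keystream be arbitrary and the source $\kappa$-separated,
with $\kappa\geq1$. With probability at least $1-\varepsilon$, every
label assigned is correct. If $\kappa>1$, put
\[
M=\left\lceil\frac{2\ln(NL^2/\varepsilon)}{\ln\kappa}\right\rceil .
\]
Then, on the same event, every position with $S_t\geq M$ is labelled.
At most $(M-1)L$ messages are abandoned, however large $Q$ is, and
all the others are decrypted correctly.
\end{thm}

\begin{pf}
Consider an ideal run of the attack, in which the true value $k_t$ is
written down whenever step~3 decides to label $t$. All tables and
histories used in this run are correct. It agrees with the real run
until the first wrong label.

Reveal the randomness in the order $s=0,1,\dots,L-1$. At stage $s$,
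go through the messages that stand at $s$, and reveal the next symbol
and skip of each. By induction, the decision to label $s$ depends
only on jumps from earlier positions. Thus, before a jump is
revealed, we know whether it is a trial, and we know its table and
history.

Fix an active $t\leq L$, a bin $j\neq k_t$ and a number $0\leq u<t$.
For a trial at $s<t$ put
\[
a=q(T(k_t))\,\varphi(s,\pi(t),t),\qquad
a'=q(T(j))\,\varphi(s,u,t).
\]
By Eq.~(\ref{eq:jump}), the probability of $X=1$, given everything
revealed before, is $a$. Attach to the trial the factor
$\kappa\sqrt{a'/a}$ if $X=1$, and $\sqrt{(1-a')/(1-a)}$ if $X=0$.
Outcomes of probability zero are ignored. Since $T(j)\neq T(k_t)$,
Eq.~(\ref{eq:sep}) applies, and the conditional mean of this factor
is at most
\[
\kappa\sqrt{aa'}+\sqrt{(1-a)(1-a')}
\leq\frac{a+a'}{2}+\frac{(1-a)+(1-a')}{2}=1 .
\]
The product of all the factors is
\[
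Z=\kappa^{S_t}\sqrt{\Lambda_t(j,u)/\Lambda_t(k_t,\pi(t))},
\]
so $Z$ has mean at most $1$. Markov's inequality gives
$\Pr(Z\geq\Gamma)\leq1/\Gamma$. There are at most $NL^2$ triples
$(t,j,u)$. Hence, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:good}
\Lambda_t(j)<\Gamma^2\kappa^{-2S_t}\Lambda_t(k_t)
\end{equation}
for all active $t\leq L$ and all $j\neq k_t$.

Assume that this holds. An inactive position has $S_t=0$ and is never
labelled. At an active position, Eq.~(\ref{eq:good}) prevents step~3
from choosing a wrong bin. The real run therefore coincides with the
ideal one. If $S_t\geq M$, then $\kappa^{2S_t}\geq\Gamma^4$, and
Eq.~(\ref{eq:good}) forces step~3 to choose $k_t$. So each blank
position costs at most $M-1$ messages. A message that is never
abandoned visits only correctly labelled positions up to the horizon.
\qed
\end{pf}

Thus $ML/\delta$ ciphertexts suffice to read all but a fraction
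$\delta$ of them. Positions that are visited often are recovered much
sooner.

\begin{cor}
Let $\kappa>1$ and $P\subseteq\{1,\dots,L\}$. Suppose that for each
$t\in P$ a message has probability at least $h$ of reaching $t$
through positions of $P$ only. If
$Qh\geq\max\{2M,\,8\ln(L/\varepsilon)\}$, then all of $P$ is
labelled correctly with probability at least $1-2\varepsilon$.
\end{cor}

\begin{pf}
By the Chernoff bound, fewer than $Qh/2$ messages reach a given $t$
in this way with probability at most
$\exp(-Qh/8)\leq\varepsilon/L$. If this happens for no $t\in P$,
apply Theorem~\ref{thm:stat} to the elements of $P$ in increasing
order. \qed
\end{pf}

The known plaintext attack of \cite{ampr04} learns $k_t$ from one
known message that visits $t$. Ours learns it from $M$ unknown
messages. In the example above $\kappa=3/\sqrt8$, and $L=1000$,
$\varepsilon=0.01$ give $M=673$.

The proof never uses the origin of the keystream. Changing the map or
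the arithmetic precision therefore has no effect on it, and neither
has replacing Eq.~(\ref{eq:swap}) by another public rule driven by
the requested bins.

\subsection{How to obtain the keystream without redundancy}
\label{sec:any}

If the plaintexts are uniformly random, the requested bins are
independent and uniform. Renaming the bins then leaves the law of the
ciphertexts unchanged, so an attack must use the dynamics of $f$. In
this subsection the orbit is computed exactly, and
\[
r_{\max}=1,\qquad 3.99\leq b\leq4,\qquad 6\leq N\leq256,\quad
N\text{ even}.
\]
We assume only that, given the past of a message, every bin is
requested with probability at least $\mu>0$. This holds, for any
table, if every symbol has conditional probability at least $\mu$.
For uniform plaintexts, $\mu=1/N$.

For $y\in I$, call the time $\tau$ of its first return to $I$ its
\emph{lag}, and put $F(y)=f^\tau(y)$. Write
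\[
d=|y-\tfrac12|,\qquad \beta=4-b,\qquad z=1-f(y)=\beta/4+bd^2 .
\]
If $z>0.2$, then $\tau=1$ and $F(y)=1-z\in[0.16b,0.8)$. Otherwise
$F(y)=f^{\tau-1}(z)$, and $z,f(z),\dots,f^{\tau-2}(z)$ all lie in
$[0,0.2]$, where $f$ is increasing.

We call $b$ \emph{regular} if none of the points $\frac12+iw$,
$1\leq i<N/2$, is mapped to an endpoint of a bin by
$f,f^2,\dots,f^\tau$. For each $N$, all but finitely many $b$ are
regular. Indeed, these points have $z\geq bw^2$, and
$f(\xi)\geq3\xi$ on $[0,0.2]$, so their lags are bounded
independently of $b$. Each of the finitely many coincidences to be
excluded is a polynomial equation of positive degree in $b$.

\begin{thm}\label{thm:any}
Let $b$ be regular and let the orbit be dense in $I$. There is a
number $L_0$, depending only on the key and on $N$, with the
following property. Let $L\geq L_0$, and let $G$ be the least integer
such that any $G$ consecutive symbols of $k_1\dots k_L$ include all
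the bins. From
\[
Q\geq\mu^{-G}\ln(L/\varepsilon)
\]
ciphertexts one can compute at most four sequences, one of which is
$k_1\dots k_L$ with probability at least $1-\varepsilon$. The
computation is polynomial in $N$, $L$ and $Q$. It uses no knowledge
of $b$, of the source, or of the table and its updating rule.
\end{thm}

The proof has three steps. In the last two we name finitely many open
\emph{test intervals} in $I$, which depend only on $b$ and $N$. We
take for $L_0$ a time by which the orbit has visited each of them, at
a positive position, and has then returned to $I$. Such a time exists
because the orbit is dense.

\subsubsection{Grouping the positions}

By Eq.~(\ref{eq:jump}), every jump to $t$ starts at some
$s\geq\pi(t)$. The attacker takes as $\pi(t)$ the start of the
longest jump to $t$ that has been observed. This is correct as soon
as some message makes the jump $\pi(t)\to t$.

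A message makes this jump with probability at least $\mu^G$. To see
this, put $u=\pi(t)$. If $u\geq G$, the window $[u-G+1,u]$ contains
every bin, so no message can jump over it. Consider the first
position that the message visits in the window. If $u<G$, consider
position $0$ instead. From there, let the message request the bins of
the successive active positions up to $u$, and then the bin $k_t$.
These are at most $G$ prescribed requests, and they end with the jump
$u\to t$.

The probability that one of these jumps, for an active $t\leq L$, is
never observed is therefore at most
$L\exp(-Q\mu^G)\leq\varepsilon$. Assume from now on that all of them
are observed. Then the visited positions are exactly the active ones,
and the chains $t,\pi(t),\pi(\pi(t)),\dots$ divide them into $N$
\emph{classes}, one for each bin. The lag between consecutive active
positions is also known. It remains to find which class is which bin.

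\subsubsection{Finding the distance to the centre}

For $0\leq i<N/2$, let \emph{ring} $i$ consist of the two bins
$N/2-1-i$ and $N/2+i$. Its points satisfy $iw\leq d\leq(i+1)w$.

\begin{lem}\label{lem:exp}
If $y,y'\in I$ have the same finite lag and lie in rings whose
indices differ by at least two, then $F(y)$ and $F(y')$ lie in
different bins.
\end{lem}

\begin{pf}
We may suppose that $d'-d\geq w$ and $d'\geq2w>0.0046$. It suffices
to show that $|F(y')-F(y)|\geq d'-d$. Note that
\[
z'-z=b(d+d')(d'-d).
\]
If $\tau=1$, then $z,z'>0.2$, so $d,d'>0.22$ and $b(d+d')>1$.

If $\tau=2$, then $f(z),f(z')\geq0.2$, so $z,z'\geq0.05$ and
$d,d'>0.108$. Since $f'\geq0.6b$ on $[0,0.2]$, the difference is at
least $0.6b^2\cdot0.216\,(d'-d)>d'-d$.

Let $\tau\geq3$ and $n=\tau-1$. By the mean value theorem,
$F(y')-F(y)=(f^n)'(\xi_0)(z'-z)$ for some $\xi_0\in(z,z')$. Put
$\xi_\ell=f^\ell(\xi_0)$. By monotonicity, $\xi_\ell$ lies between
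$f^\ell(z)$ and $f^\ell(z')$ for $\ell\leq n$. Using
$f'(\xi)=\frac{f(\xi)}{\xi}\bigl(1-\frac{\xi}{1-\xi}\bigr)$, we get
\[
\xi_0\,(f^n)'(\xi_0)=b\,\xi_{n-1}(1-2\xi_{n-1})
\prod_{\ell=0}^{n-2}\Bigl(1-\frac{\xi_\ell}{1-\xi_\ell}\Bigr).
\]
Since $\xi_n\geq0.2$, we have $0.05\leq\xi_{n-1}\leq0.2$. The factor
in front of the product is thus at least $3.99\cdot0.045>0.1795$.

For $\ell\leq n-2$ we have $f(\xi_\ell)<0.2<f(0.053)$. Hence
$\xi_\ell<0.053$ and $\xi_{\ell+1}\geq3.77\,\xi_\ell$. These
$\xi_\ell$ add up to less than $0.0722$, so the product exceeds
$1-0.0722/0.947>0.923$. Consequently $(f^n)'(\xi_0)\geq0.165/z'$, and
\[
F(y')-F(y)\geq\frac{0.165\,b\,d'}{\beta/4+bd'^2}\,(d'-d).
\]
The fraction is at least $1$ if $bd'(0.165-d')\geq\beta/4$. Now
$z'<0.053$ gives $d'<0.116$. The left-hand side is concave in $d'$,
and it exceeds $0.0029$ at both $0.0046$ and $0.116$. Finally,
$\beta/4\leq0.0025$. \qed
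\end{pf}

The attacker builds a graph on the classes. Two classes are joined if
each contains a position such that the two positions have the same
lag and are followed by active positions of one and the same class.
By Lemma~\ref{lem:exp}, joined classes lie in the same ring or in
adjacent rings.

Conversely, let $1\leq i<N/2$. Because $b$ is regular, all points
with $d$ close enough to $iw$ have the same lag and return to the
same bin. Choose a test interval of such points in each of the four
bins of rings $i-1$ and $i$. These four classes are then pairwise
joined.

The graph is therefore a path of $N/2\geq3$ rings with every vertex
doubled. Two classes form a ring exactly when they have the same
closed neighbourhood. This gives the rings and their order, up to
reversal. To fix the direction, add a test interval next to $0.2$,
where the lag is $1$. Lag $1$ requires $d>0.22$, so it never occurs
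in ring $0$, but it is observed in the outermost ring.

\subsubsection{Finding the side}

The two classes of each ring must still be told apart. A point of lag
$1$ returns to the right of $\frac12$. A point of lag $2$ returns to
$g(d)=f(\beta/4+bd^2)$, which increases with $d$. Two rules follow.

\begin{enumerate}
\item A class that is reached with lag $1$ is the right-hand bin of
its ring.
\item If the two classes of a ring are reached with lag $2$ from two
different rings, the one reached from the inner ring is the left-hand
bin.
\end{enumerate}

These rules decide every ring $i\geq2$. Suppose first that
$\frac12+(i+1)w>0.16b$. Then the right-hand bin contains an open
subinterval of $(0.16b,0.8)$. This is the image of an open interval
of points of lag $1$. Take that as a test interval, and rule~1
applies.

Otherwise $H=[\frac12-(i+1)w,\frac12+(i+1)w]$ is contained in
$[0.36,0.16b]$. As $z$ increases from $\beta/4$ to $0.2$, the
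function $g$ increases from $f(\beta/4)\leq0.01$ to $0.16b$. So $H$
is the image under $g$ of an interval $D$ of values of $d$, all of
lag $2$. On this interval,
\[
g'(d)=2b^2d\,(1-2z)\leq16\sqrt z\,(1-2z)<4.4,
\]
since the middle expression is largest at $z=1/6$. The length of $H$
is at least $6w$, so the length of $D$ exceeds $w$. Choose two small
test intervals whose values of $d$ lie just inside the two ends of
$D$. Points of one are in different rings from points of the other,
and the two intervals return to the two bins of ring $i$. Hence
rule~2 applies.

Only rings $0$ and $1$ can remain undecided, which leaves at most
four candidates. This proves Theorem~\ref{thm:any}. \qed

\subsubsection{Number of ciphertexts}

For the fully chaotic map the hypotheses can be verified.

\begin{cor}\label{cor:four}
Let $b=4$ and $N=2^n$ with $3\leq n\leq8$. For almost every $y_0$ and
all large $L$, Theorem~\ref{thm:any} applies with $G=O(\log L)$.
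Hence $L^{C}\ln(L/\varepsilon)$ ciphertexts suffice, where $C$
depends only on $N$ and $\mu$.
\end{cor}

\begin{pf}
The endpoints $1/5+3j/(5N)$ have denominators prime to $3$, and they
are all congruent to $2$ modulo $3$. Modulo $3$, $f$ acts as
$2\mapsto1\mapsto0\mapsto0$. So no endpoint is ever mapped to an
endpoint, and $b=4$ is regular.

The substitution $y=\sin^2(\pi\theta/2)$ turns $f$ into the tent map.
Its $\ell$th iterate maps each dyadic interval of length $2^{-\ell}$
affinely onto $[0,1]$. For uniform $\theta$, the dyadic intervals of
that length visited at times $t,t+\ell,t+2\ell,\dots$ are therefore
independent and uniform. In particular, almost every orbit is dense.

Fix $\ell$ so that every bin contains such an interval, in the
coordinate $\theta$. A given window of
$\ell\lceil3\cdot2^\ell\ln L\rceil$ positions misses a given bin with
probability at most $L^{-3}$. Summing over bins and windows gives
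$NL^{-2}$, and the Borel--Cantelli lemma completes the proof. \qed
\end{pf}

The constant $C$ grows rapidly with $N$, and this is not only an
artefact of the estimate. If $\ell$ consecutive iterates stay in one
bin, as they do near the fixed point $1-1/b$, a uniform message
visits the last of them with probability at most $N^{1-\ell}$.
Theorem~\ref{thm:any} shows that random plaintexts and secret tables
do not hide the keystream, but it is not a practical attack for
$N=256$.

\subsection{How to decrypt the intercepted messages}

Once the keystream is known, decryption proceeds as in \cite{ampr04}.
At each position $t$ visited by the message, one outputs $T(k_t)$ and
applies Eq.~(\ref{eq:swap}) with $v=k_t$. The first attack does this
as it goes.

When the table is public, the second attack yields at most four
decryptions of any ciphertext under the same key, up to the horizon,
whatever its source. The same candidate is right for all of them.
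When the table is secret, what it recovers is the sequence of
requested bins.

\section{Security of the hash}

The collision in \cite{ampr04} has $p=r=1$, and larger values are
advised there as a protection. They give none. Let $\mathtt{A}$ and
$\mathtt{Z}$ be the symbols in entries $0$ and $N-1$ of the initial
table.

\begin{thm}
Let $N\geq4$, $p\geq1$ and $r\geq1$. Under every key, the messages
\[
\mathtt{A}^{2N}\qquad\text{and}\qquad
\mathtt{A}^2\,\mathtt{Z}\,\mathtt{A}^{N-1}\,\mathtt{Z}\,\mathtt{A}^{N-3}
\]
have the same hash. Moreover, any prefix of $n$ symbols can be
extended, without the key, to a message whose hash is the initial
table. The extension has at most $N^2$ symbols if $p$ is odd, and at
most $N(2^pn+1)$ symbols in general. In particular, any two prefixes
extend to a collision.
\end{thm}

\begin{pf}
Suppose that the length of a message is a multiple of $N$ and that
one run restores the initial table. Then all runs are identical,
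whether or not the index $i$ is reset between them. The hash is thus
the initial table for every $r$.

The forger can follow the table, and so can request any bin $v$. By
Eq.~(\ref{eq:swap}), the request $v=0$ changes nothing, and serves to
wait for any index modulo $N$. The request $v=N-1$ exchanges entries
$i$ and $i-1$ exactly $p$ times.

The first message only waits. The second requests $N-1$ at $i=2$ and
at $i=N+2$, and otherwise waits. Entries $0$ and $N-1$ never move,
and entries $1$ and $2$ are exchanged $2p$ times. Both messages
restore the initial table.

Now take any prefix. If $p$ is odd, wait until $i\equiv0\pmod N$.
During each further block of $N$ symbols, we may choose at
$i\equiv1,\dots,N-1$ whether to exchange entries $i-1$ and $i$. This
is one pass of bubble sort, and $N-1$ passes restore the table.

For general $p$, undo the $n$ updates in reverse order. Each is a
product of at most $p$ transpositions, so its cycle lengths $c$
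satisfy $\sum(c-1)\leq p$. Its order is therefore at most
$\prod c\leq2^p$. It is undone by repeating it fewer than $2^p$
times, and each repetition takes at most $N$ symbols, waiting
included. Finally, wait until the length is a multiple of $N$. \qed
\end{pf}

\section{Conclusions}

The keystream attacks of \cite{ampr04} need plaintexts, or access to
the cipher. We have shown that eavesdropping on a reused key is
enough. For a known source without ties, the attack is efficient and
succeeds for every keystream generator. Without redundancy, the
logistic map itself identifies the bins up to four possibilities, and
no change confined to the table can prevent this. The hash has
collisions for all values of $p$ and $r$.

These results have limits. Both attacks need many ciphertexts under
one key, and they recover the keystream up to the horizon, not the
numbers $y_0$ and $b$. The first is guaranteed to progress only when
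$\kappa>1$, and it does not cover the optional secret threshold
discussed in \cite{ampr04}. The second assumes exact arithmetic and
$r_{\max}=1$, and its polynomial data bound is proved only for $b=4$.
We make no claim about variants that mask the counts \cite{li}, or
about the redesign in \cite{wong05}. No simulations were carried out.
An efficient attack on uniformly random bytes remains an open
problem.

\end{document}
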